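\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sch}{\mathsf{Schr\ddot{o}der}}
\newcommand{\SRec}{\mathsf{SortedRec}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\bounce}{\mathsf{bounce}}
\newcommand{\sbounce}{\mathsf{bounce}^{\mathsf{Sch}}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\height}{\mathsf{height}}
\newcommand{\wtopple}{\mathsf{wtopple}_{ITC}}

\title{Truncating and rotating Schr\"oder words: short proofs for the sandpile model on the complete split graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
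\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Derycke, Dukes and Le Borgne: the bistatistic (level, wtopple$_{ITC}$) on sorted recurrent configurations of the complete split graph corresponds to (area, bounce) on Schr\"oder paths. We show that the vertices that have not yet toppled always form a prefix of the Schr\"oder word, and that a round of toppling cuts this prefix at the next peak of the bounce path. The underlying bijection, due to Dukes, is reproved along the way, and the only result assumed is Dhar's burning criterion.

We also obtain a short proof of the cycle lemma of the same three authors, by rotating words instead of truncating them.
\end{abstract}

\tableofcontents

\section{Introduction}

Cori and Rossin~\cite{cr} identified the recurrent configurations of the Abelian sandpile model on the complete graph with parking functions. Dukes and Le Borgne~\cite{dlb} later encoded the sorted recurrent configurations of the complete bipartite graph as parallelogram polyominoes. They found that parallel toppling traces out a bounce path, both there and on the complete graph. Aval et al.~\cite{aadhl} tied the resulting polynomials to symmetric functions.

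The complete split graph $S_{n,d}$ has a sink $s$, \emph{clique vertices} $v_1,\ldots,v_n$, and \emph{independent vertices} $u_1,\ldots,u_d$. Two distinct vertices are adjacent unless both are independent. Throughout, $n\geq1$ and $d\geq0$. Dukes~\cite{dukes} gave a bijection between the sorted recurrent configurations of this graph and Schr\"oder words. The main theorem of Derycke, Dukes and Le Borgne~\cite[Theorem 3.4]{ddl} states that, after a reflection, this bijection carries the level and a toppling delay to the area and bounce statistics of Egge, Haglund, Killpatrick and Kremer~\cite{ehkk}.

The proof in~\cite{ddl} takes Dukes's bijection as known. It obtains the area by sorting triangles into several classes, in two cases that depend on the first letter of the word. It obtains the bounce by compressing the configuration to one on the complete graph, reinserting the deleted anti-diagonals, and comparing three sequences of peaks. A different route was taken by D'Adderio et al.~\cite{ddillw} for a larger family of graphs, and was extended by D'Adderio and Sgubin~\cite{ds}. It passes through labelled Dyck paths and the statistic $\mathsf{pmaj}$. The delay of~\cite{ddillw} topples clique vertices first, so it is not the statistic considered here.

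In Section~\ref{sec:model} we recall the model and ITC toppling. In Section~\ref{sec:main} we prove the theorem, together with Dukes's bijection, without an auxiliary graph or configuration. The area is one sum over the columns of the path. The bounce follows from Lemma~\ref{lem:round}, which says that a round of toppling truncates the word. That lemma is the new ingredient. The use of letters as vertices comes from~\cite{dukes}. Reading grains from the columns of the path, and untoppled vertices from the coordinates of the peaks, comes from~\cite{ddl}. That the bounce is a sum over peaks is an observation of Loehr reported in~\cite{ehkk}.

In Section~\ref{sec:cycle}, which is not needed for the main theorem, we use the same encoding to reprove the cycle lemma~\cite[Theorem 5.1]{ddl}. The necklaces used there already appear in~\cite{dukes}. The idea of viewing topplings as moves along a periodic path is present in the work of Aval et al.~\cite{aadl} on the complete bipartite graph.

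\section{The sandpile model on $S_{n,d}$ and ITC toppling}\label{sec:model}

A \emph{configuration} $c=(a_1,\ldots,a_n;b_1,\ldots,b_d)$ places $c(v_j)=a_j\geq0$ grains on $v_j$ and $c(u_i)=b_i\geq0$ grains on $u_i$. It is \emph{sorted} if $a_1\geq\cdots\geq a_n$ and $b_1\geq\cdots\geq b_d$. A non-sink vertex is \emph{unstable} if it holds at least as many grains as its degree, which is $n+d$ for a clique vertex and $n+1$ for an independent vertex. A configuration is \emph{stable} if no vertex is unstable. A vertex \emph{topples} by passing one grain to each neighbour, and grains at the sink are ignored. The following criterion may be taken as the definition of recurrence.

\begin{proposition}[{Dhar~\cite[Section 6.1]{dhar}}]\label{prop:dhar}
A stable configuration is recurrent if and only if, after the sink has toppled, the other vertices can be toppled once each in an order for which each is unstable when its turn comes.
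\end{proposition}

Let $\SRec(S_{n,d})$ be the set of sorted recurrent configurations. Write $\height(c)$ for the total number of grains in $c$, and set
\[
\level(c):=\height(c)-\binom{n+d}{2}+\binom d2 .
\]

Start from a stable configuration $c$, and suppose that the sink and some other vertices have each toppled once. Call the remaining vertices \emph{waiting}. Let $X$ be the set of them, and let $\deg_X(v)$ be the number of neighbours of $v$ in $X$. A waiting vertex $v$ now holds $c(v)+\deg(v)-\deg_X(v)$ grains, and any other non-sink vertex holds $c(v)-\deg_X(v)$. This gives the usual burning rule:
\begin{equation}\label{eq:rule}
v\text{ is unstable}\iff v\in X\text{ and }c(v)\geq\deg_X(v).
\end{equation}
If $c$ is recurrent, then applying this rule to the first vertex of a set $Y$ to topple in Proposition~\ref{prop:dhar} shows that
\begin{equation}\label{eq:allowed}
\text{every non-empty set $Y$ of non-sink vertices contains some $v$ with }c(v)\geq\deg_Y(v).
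\end{equation}

\begin{definition}[\cite{ddl}]
\emph{ITC toppling} of a stable configuration $c$ topples the sink and then proceeds in rounds $1,2,\ldots$. In each round, first all unstable independent vertices topple in parallel, and then all clique vertices that are unstable at that point topple in parallel. Define
\[
\wtopple(c):=\sum_{k\geq1}k\cdot(\text{number of vertices that topple in round }k).
\]
\end{definition}

By~\eqref{eq:rule}, no vertex topples twice. Let $X_k$ be the set of vertices still waiting after $k$ rounds, and suppose that $X_k$ is eventually empty. Parallel topplings can be performed one at a time, so $c$ is recurrent by Proposition~\ref{prop:dhar}. Moreover, a vertex that topples in round $k$ lies in exactly $k-1$ of the sets $X_1,X_2,\ldots$, and so
\begin{equation}\label{eq:delay}
\wtopple(c)-(n+d)=\sum_{k\geq1}|X_k| .
\end{equation}

\section{Schr\"oder words and ITC toppling}\label{sec:main}

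For a word $p$ in the letters $U,D,H$, write $|p|_U$, $|p|_D$ and $|p|_H$ for the number of occurrences of each letter. The set $\Sch_{n,d}$ consists of the words with $n$ $U$'s, $n$ $D$'s and $d$ $H$'s in which every prefix $p$ satisfies $|p|_U\geq|p|_D$. Such a word $w$ is drawn as a path from $(0,0)$ with steps $U=(0,1)$, $D=(1,0)$ and $H=(1,1)$.

We use the statistics of~\cite{ehkk,haglund}, with the conventions of~\cite{ddl}. First, $\area(w)$ counts the \emph{lower triangles}, those with vertices $(i,j),(i+1,j),(i+1,j+1)$, that lie between the path and the diagonal $y=x$.

Next, delete the $H$'s from $w$ to obtain a Dyck path $C(w)$. Its \emph{bounce path} starts at $(n,n)$, travels west to the top of a $U$ step of $C(w)$, travels south to the diagonal, and repeats this until it reaches $(0,0)$. The $U$ steps at which it turns, regarded as steps of $w$, are the \emph{peaks} of $w$. Let $\bounce(C(w))$ be the sum of the $x$-coordinates of its returns to the diagonal, the starting point excluded. Then
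\[
\sbounce(w):=\bounce(C(w))+\sum_{\alpha}b(\alpha),
\]
where $\alpha$ runs over the $H$ steps of $w$ and $b(\alpha)$ is the number of peaks above $\alpha$.

\begin{definition}\label{def:code}
Let $w$ be a word with $n$ $D$'s, $d$ $H$'s, and any number $r$ of $U$'s. Reading from right to left, identify its $D$'s with $v_1,\ldots,v_n$ and its $H$'s with $u_1,\ldots,u_d$. For a vertex $v$ preceded in $w$ by the prefix $p$, set
\[
c_w(v):=\begin{cases}
|p|_U+|p|_H-1&\text{if $v$ is a $D$},\\
|p|_U&\text{if $v$ is an $H$}.
\end{cases}
\]
\end{definition}

The numbers $b_i=c_w(u_i)$ record where the $H$'s are inserted among the $U$'s. The numbers $a_j+1=c_w(v_j)+1$ record where the $D$'s are then inserted among those $r+d$ letters. For fixed $r$, the map $w\mapsto c_w$ is therefore a bijection onto the sorted integer vectors satisfying
\begin{equation}\label{eq:range}
-1\leq a_j\leq r+d-1\qquad\text{and}\qquad0\leq b_i\leq r\qquad\text{for all }i,j.
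\end{equation}
A Schr\"oder word $w$ has $r=n$ and does not begin with $D$, so $c_w$ is a sorted stable configuration.

In the notation of~\cite{ddl} we have $c_w=\phi(\mu(w))$. Here $\mu$ is the involution that reverses a word and exchanges $U$ with $D$. Dukes's map $\phi$ is Definition~\ref{def:code} read in the mirror: $a_j+1$ counts the non-$U$'s after the $j$th $U$, and $b_i$ counts the $D$'s after the $i$th $H$. Thus $c=c_w$ is the relation $w=\mu\circ\phi^{-1}(c)$ of~\cite[Theorem 3.4]{ddl}.

\begin{theorem}[\cite{dukes,ddl}]\label{thm:main}
The map $w\mapsto c_w$ is a bijection from $\Sch_{n,d}$ to $\SRec(S_{n,d})$, and
\[
\area(w)=\level(c_w)\qquad\text{and}\qquad\sbounce(w)=\wtopple(c_w)-(n+d).
\]
\end{theorem}

\begin{example}\label{ex:main}
We borrow the running example of~\cite{ddl}, in which $c_w=(7,6,5,2,1;5,4,4)$.
\[
\begin{array}{l|ccc|cccccc|cccc}
w&U&U&D&U&D&U&H&H&D&U&D&H&D\\ \hline
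\text{grains}&&&1&&2&&4&4&5&&6&5&7\\
\text{round}&&&3&&2&&2&2&2&&1&1&1
\end{array}
\]
Here $\area(w)=9=34-28+3=\level(c_w)$ and $\sbounce(w)=6=14-8=\wtopple(c_w)-8$. The peaks are the three $U$'s that follow a vertical line. Notice that these same lines separate the rounds.
\end{example}

Summing over all words gives the first equality below. The second is Haglund's $q,t$-Schr\"oder theorem~\cite{haglund}, and its right-hand side is known to be symmetric in $q$ and $t$~\cite{book}. As in~\cite{ddl}, these two facts are quoted for this corollary only.

\begin{corollary}
The $q,t$-ITC polynomial satisfies
\[
\sum_{c\in\SRec(S_{n,d})}q^{\level(c)}t^{\wtopple(c)-(n+d)}
=\sum_{w\in\Sch_{n,d}}q^{\area(w)}t^{\sbounce(w)}
=\langle\nabla e_{n+d},e_nh_d\rangle,
\]
and in particular it is symmetric in $q$ and $t$.
\end{corollary}

\subsection{Mapping a toppling round to a truncation}

Fix $w\in\Sch_{n,d}$. Let $p$ be a prefix of $w$, and put $m=|p|_D$. If $m\geq1$ then $p$ contains at least $m$ $U$'s, and we define
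\[
T(p):=\text{the part of $p$ strictly before its $m$th $U$}.
\]
If $m=0$, let $T(p)$ be empty.

\begin{lemma}\label{lem:round}
In the ITC toppling of $c_w$, suppose that the waiting vertices at the start of a round are those in the prefix $p$. Then the waiting vertices at the end of the round are those in $T(p)$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:rule}. If $m=0$, the waiting vertices are independent and have no waiting neighbours, so they all topple. Otherwise call the $m$th $U$ the \emph{cut}, and let $h$ be the number of $H$'s before it.

A waiting $H$ has $m$ waiting neighbours. It therefore topples exactly when at least $m$ $U$'s precede it, that is, when it lies after the cut.

This leaves $h$ $H$'s waiting, so a waiting $D$ now has $m-1+h$ waiting neighbours. It therefore topples exactly when at least $m+h$ letters $U$ or $H$ precede it. The $(m+h)$th such letter is the cut, so a waiting $D$ also topples exactly when it lies after the cut.
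\end{proof}

\subsection{Mapping the configurations and their statistics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w\in\Sch_{n,d}$ and $p_k:=T^k(w)$. By Lemma~\ref{lem:round}, $X_k$ is the set of vertices in $p_k$.

\smallskip\noindent\emph{The bijection.}
Since $T$ shortens every non-empty prefix, $X_k$ is eventually empty and $c_w$ is recurrent. Conversely, by~\eqref{eq:range}, each $c\in\SRec(S_{n,d})$ equals $c_z$ for exactly one word $z$ with $n$ $U$'s. Suppose that a prefix $p$ of $z$ has $|p|_U<|p|_D$, and let $Y$ be the set of vertices in $p$. An $H$ in $p$ has at most $|p|_U$ grains and has $|p|_D$ neighbours in $Y$. A $D$ in $p$ has at most $|p|_U+|p|_H-1$ grains and has $|p|_D+|p|_H-1$ neighbours in $Y$. This contradicts~\eqref{eq:allowed}, so $z\in\Sch_{n,d}$.

\smallskip\noindent\emph{The area.}
A $D$ or $H$ step that ends at $(x,y)$ has $y-x$ lower triangles between it and the diagonal. These steps end at $x=1,\ldots,n+d$. By Definition~\ref{def:code}, $y=c_w(v)+1$ if the step $v$ is a $D$, and $y=c_w(v)+i$ if it is the $i$th $H$ from the left. Hence
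\[
\area(w)=\height(c_w)+n+\binom{d+1}{2}-\binom{n+d+1}{2}=\level(c_w).
\]

\noindent\emph{The bounce.}
Put $m_k:=|p_k|_D$, so that the bounce path of $C(w)$ starts at $(m_0,m_0)$. From $(m_k,m_k)$ with $m_k\geq1$, it travels west to the top of the $m_k$th $U$. The prefix of $w$ before this peak is $p_{k+1}$, so the bounce path next meets the diagonal at $(m_{k+1},m_{k+1})$. Once $m_k=0$, the bounce path has ended and $p_{k+1},p_{k+2},\ldots$ are empty. Thus $\bounce(C(w))=\sum_{k\geq1}|p_k|_D$. A peak is above an $H$ step exactly when that step precedes it in $w$, so $\sum_\alpha b(\alpha)=\sum_{k\geq1}|p_k|_H$. By~\eqref{eq:delay},
\[
\sbounce(w)=\sum_{k\geq1}\bigl(|p_k|_D+|p_k|_H\bigr)=\sum_{k\geq1}|X_k|=\wtopple(c_w)-(n+d).\qedhere
\]
\end{proof}

\section{A cycle lemma from rotations of words}\label{sec:cycle}

In this section configurations may have negative entries. Let $\Delta_v$ be the change in a configuration caused by toppling $v$, the sink included, so that $\sum_v\Delta_v=0$. Two configurations are \emph{toppling-and-permuting equivalent}, or simply \emph{equivalent}, if one is obtained from the other by permuting the entries within each of the two parts and adding an integer combination of the $\Delta_v$.

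Let $Q_{n,d}$ be the set of sorted configurations with $0\leq a_j\leq n+d$ and $0\leq b_i\leq n$ for all $i,j$. These are the \emph{sorted quasi-stable non-negative} configurations of~\cite{ddl}. Counting multisets gives $|Q_{n,d}|=\binom{2n+d}{n}\binom{n+d}{n}$.

\begin{theorem}[{\cite[Theorem 5.1]{ddl}}]\label{thm:cycle}
Each $c\in\SRec(S_{n,d})$ is equivalent to exactly $n+1$ elements of $Q_{n,d}$, and $c$ is the only recurrent one among them. These classes partition $Q_{n,d}$.
\end{theorem}

\begin{corollary}[\cite{dukes,ddl}]
$|\SRec(S_{n,d})|=\frac1{n+1}\binom{2n+d}{n}\binom{n+d}{n}$.
\end{corollary}

We apply Definition~\ref{def:code} to words with $n+1$ $U$'s, $n$ $D$'s and $d$ $H$'s.

\begin{lemma}\label{lem:rotate}
If $z'$ is a rotation of such a word $z$, then $c_{z'}$ is equivalent to $c_z$.
\end{lemma}

\begin{proof}
It is enough to move the last letter of $z$ to the front, letting each letter keep its vertex. If the letter is a $U$, every vertex gains a grain, which is the change $\Delta_s$. If it is an $H$, say $u$, then $u$ drops from $n+1$ grains to $0$ and every $D$ gains a grain, which is $\Delta_u$. If it is a $D$, say $v$, then $v$ drops from $n+d$ to $-1$ and nothing else changes, which is $\Delta_v-\Delta_s$. Renaming the vertices from right to left is a permutation within each part.
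\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By~\eqref{eq:range} with $r=n+1$, the elements of $Q_{n,d}$ correspond to the words that do not begin with $D$ and have no $H$ after their last $U$. A necklace yields such a word exactly when it is cut at the end of a maximal factor $UD^j$ with $j\geq0$. There is one such cut for each $U$, and different cuts give different words because $\gcd(n,n+1)=1$. So the necklaces partition $Q_{n,d}$ into blocks of size $n+1$. By Lemma~\ref{lem:rotate}, each block lies within one equivalence class.

Each block contains a recurrent configuration. Indeed, following Dvoretzky and Motzkin~\cite{dm}, take any word of the necklace and cut it after the longest prefix $p$ that minimizes $|p|_U-|p|_D$. Every non-empty prefix of the resulting rotation has more $U$'s than $D$'s, so that rotation is $Uw$ with $w\in\Sch_{n,d}$. Then $c_{wU}=c_w$ lies in the block, and is recurrent by Theorem~\ref{thm:main}.

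It remains to see that equivalent sorted recurrent configurations are equal, since the blocks are then exactly the equivalence classes within $Q_{n,d}$. Permuting within the parts preserves recurrence, so this follows from the classical fact that recurrent configurations $c$ and $c'=c+\sum_vk_v\Delta_v$ must coincide. We recall the standard argument. As $\sum_v\Delta_v=0$, we may assume that $k_s=0$. If $\min_vk_v<0$, let $Y$ be the set where the minimum is attained, and choose $v\in Y$ as in~\eqref{eq:allowed}. Then
\[
c'(v)=c(v)+\sum_{u\text{ adjacent to }v}(k_u-k_v)\geq c(v)+\deg(v)-\deg_Y(v)\geq\deg(v),
\]
although $c'$ is stable. Hence every $k_v\geq0$. Exchanging $c$ and $c'$ shows that every $k_v=0$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} holds because the toppling thresholds of the two kinds of vertices fall on the same letter of the word. This uses the fact that the independent vertices topple first in each round. We have not considered the opposite order, called CTI toppling in~\cite{ddl}. It would be interesting to know whether the prefix description leads to an explicit level-preserving bijection between the two delay statistics, as sought in~\cite[Section 6]{ddl}.

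\end{document}
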